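\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}

\title{Sharp isoperimetric and entropy inequalities\\ for non-reversible diffusions}
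\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the invariant measure of a diffusion operator $\Delta+Z$,
where $Z$ need not be a gradient,
under a lower bound on the weighted Ricci curvature and an upper bound $D$ on the diameter.
We show that the optimal lower bound for the perimeter of a set of measure $\theta$
is asymptotic to $\theta\log(1/\theta)/(2D)$ as $\theta \to 0$.
This is exactly one half of E.~Milman's sharp bound for gradient fields.
In nonnegative curvature, the Otto--Villani HWI inequality fails with any multiplicative constant,
while its diameter version holds with the sharp constant $2$ in place of $1$.
\end{abstract}

\section{Introduction}

This article is concerned with the comparison geometry of \emph{non-reversible} diffusions,
namely of operators $L=\Delta+Z$ on Riemannian manifolds
whose drift $Z$ is an arbitrary vector field.
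The curvature condition of Bakry and \'Emery \cite{BE} makes sense for every such operator,
and many of its consequences do not depend on whether $Z$ is a gradient.
Examples are gradient estimates and dimension-free Harnack inequalities (\cite{Wa1,Wa2}),
the Gaussian isoperimetric inequality (\cite{BL,Wa3}),
the sharp estimate of real eigenvalues by curvature, dimension and diameter (\cite{BQ}),
and the maximal diameter theorem (\cite{Ku}).
See also \cite{Ke} for a formulation by optimal transport.

Two basic results have been known only for gradient fields.
The first is E.~Milman's isoperimetric inequality \cite{Mi2},
which is sharp for every value of curvature, dimension, diameter and volume.
It was proved by geometric measure theory,
and later by needle decomposition (\cite{Kl,CM}).
The second is the \emph{HWI inequality} of Otto and Villani \cite{OV},
whose semigroup proofs (\cite{BGL,Wa2}) use the symmetry of $L$.
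Both are statements about the metric and the invariant measure $\fm$ alone,
so one can ask whether they hold for general $Z$.
The difficulty is that $\fm$ is then given only implicitly,
and the curvature of $L$ says nothing directly about the convexity of its density.

We answer both questions in the negative, and determine the sharp constants
that take the place of the reversible ones.
The valid inequalities come from short semigroup arguments in the spirit of \cite{BGL,Le}.
These lose a factor $2$ in comparison with the reversible theory,
and our main task is to prove that the loss really occurs.
To this end we construct monotone drifts on convex bodies of large dimension,
for which the small-noise asymptotics of $\fm$ (in the sense of Freidlin--Wentzell \cite{FW})
can be computed near one point.
To the best of our knowledge, neither the failures nor the sharp constants
have appeared in the literature.

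After the preliminaries in Section~\ref{sc:prel},
we carry out the construction in Section~\ref{sc:control}.
In Section~\ref{sc:HWI} we show that the HWI inequality fails with any constant,
and that entropy and Fisher information satisfy the sharp inequality
\[ \Ent_{\fm}(f) \le 2D\sqrt{\sI_{\fm}(f)} \]
under $\Ric_{\infty} \ge 0$ and $\diam M \le D$.
Section~\ref{sc:isop} contains our main result (Theorem~\ref{th:isop}):
for all $K \in \R$ and $D \in (0,\infty)$,
the best isoperimetric bound $\cJ_{K,D}$ under $\Ric_{\infty} \ge K$ and $\diam M \le D$ satisfies
\[ \lim_{\theta \downarrow 0} \frac{\cJ_{K,D}(\theta)}{\theta\log(1/\theta)} =\frac{1}{2D}, \]
whereas the same limit for Milman's bound is $1/D$.
Some remaining questions are listed in Section~\ref{sc:prob}.

\section{Preliminaries for non-reversible diffusions}\label{sc:prel}

Let $(M,g)$ be a compact, connected, smooth Riemannian manifold of dimension $n \ge 2$,
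whose boundary is empty or convex, and let $Z$ be a smooth vector field on $M$.

\subsection{Weighted Ricci curvature and semigroup estimates}

We denote by $P_t$ the semigroup of $L=\Delta+Z$ with the Neumann boundary condition.
It has a unique invariant probability measure $\fm$, whose density is smooth and positive.
The semigroup is symmetric in $L^2(\fm)$ exactly when $Z$ is a gradient,
and we call this the \emph{reversible} case.
The \emph{weighted Ricci curvature} is
\[ \Ric_{\infty}(v):=\Ric(v)-g(\nabla_v Z,v), \qquad
 \Ric_N(v):=\Ric_{\infty}(v)-\frac{g(Z,v)^2}{N-n} \quad (N>n), \]
and $\Ric_N \ge K$ stands for $\Ric_N(v) \ge K|v|^2$ on $TM$.

Let $\cU$ be the isoperimetric profile of the standard Gaussian measure.
It is concave on $[0,1]$, vanishes at $0$ and $1$,
and $\cU(s) \sim s\sqrt{2\log(1/s)}$ as $s \downarrow 0$.
The following estimates go back to \cite{BL,Wa1}.
For general $Z$ and convex boundary, see \cite[\S 1]{Wa2} and \cite[\S 4]{Wa3}.

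\begin{theorem}\label{th:semi}
Assume $\Ric_{\infty} \ge K$, and put $\sigma_t^2:=(1-\e^{-2Kt})/K$ $(:=2t$ if $K=0)$.
For smooth $f:M \to [0,\infty)$, $t>0$ and $x,y \in M$, we have
\begin{align}
|\nabla P_t f| &\le \e^{-Kt} P_t(|\nabla f|), \label{eq:grad}\\
P_t f(x)^2 &\le P_t(f^2)(y) \exp\big( \e^{-2Kt} d(x,y)^2/\sigma_t^2 \big). \label{eq:Har}
\end{align}
If moreover $f \le 1$, then
\begin{equation}\label{eq:Bob}
\cU(P_t f) \le P_t\Big( \sqrt{\cU(f)^2+\sigma_t^2|\nabla f|^2} \Big).
\end{equation}
\end{theorem}

\subsection{Isoperimetric profiles}

The \emph{perimeter} $\sP(A)$ of a Borel set $A$ is the infimum of
$\liminf_j \int_M |\nabla f_j| \,d\fm$ over sequences of smooth functions $f_j:M \to [0,1]$
converging to $1_A$ in $L^1(\fm)$.
Set
\[ \cI_{\fm}(\theta):=\inf\{ \sP(A) \,|\, \fm(A)=\theta \}. \]
For $K \in \R$ and $D \in (0,\infty)$, let $\cJ_{K,D}(\theta)$ be the infimum of $\cI_{\fm}(\theta)$
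over all $(M,g,Z)$, of any dimension, with $\Ric_{\infty} \ge K$ and $\diam M \le D$.

In the reversible case, Milman \cite{Mi2} identified the optimal lower bound $\cI_{K,N,D}$
for $\cI_{\fm}$ under $\Ric_N \ge K$ and $\diam M \le D$.
We have $\cI_{K,N,D} \ge \cI_{K,\infty,D}$.
Moreover, $\cI_{K,\infty,D}(\theta)$ is the infimum of $\varrho(s)$,
where $\varrho$ runs over the probability densities on $[0,D]$ proportional to
$\e^{-Ht-Kt^2/2}$, $H \in \R$, and $s$ is given by $\int_s^D \varrho \,dt=\theta$.
It follows that
\begin{equation}\label{eq:Mil}
\lim_{\theta \downarrow 0} \frac{\cI_{K,\infty,D}(\theta)}{\theta\log(1/\theta)}=\frac{1}{D}.
\end{equation}
Indeed, put $c:=|K|D$ and $\lambda:=\varrho(s)/\theta$.
Since $|(\log\varrho)'+H| \le c$, integration over $[s,D]$ gives $H-c \le \lambda$,
and then integration over $[0,s]$ gives $1-\theta \le D\lambda\theta\e^{(\lambda+2c)D}$.
This yields the lower bound.
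For the upper bound, take $H=(1+\eta)D^{-1}\log(1/\theta)$ with $\eta>0$,
for which $\lambda \sim H$.

\subsection{Controlled flows and the Skorokhod problem}\label{ssc:flow}

Let $(E,\la\cdot,\cdot\ra)$ be a finite-dimensional Euclidean space with norm $\|\cdot\|$.
Let $\Omega \subset E$ be a convex body, $\Phi:E \to \R$ a convex function,
and $T:E \to E$ a linear map with $\la Tx,x \ra \le 0$.
We write $\nu_{\Omega}(x)$ for the outer normal cone of $\Omega$ at $x$.
Given a compact time interval, a \emph{control} $u \in L^2$ and an initial point in $\Omega$,
there is a unique $H^1$-curve $x(t)$ in $\Omega$ such that
\begin{equation}\label{eq:traj}
\dot{x}=Tx-\xi+u, \qquad \xi \in \del\Phi(x)+\nu_{\Omega}(x)
\end{equation}
almost everywhere (\cite[Chapter~III]{Br}).
We call it a \emph{trajectory} of $(\Omega,\Phi,T)$,
and $\frac{1}{4}\int \|u\|^2 \,dt$ its \emph{cost}.
Note that
\begin{equation}\label{eq:sub}
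\la \xi,x'-x \ra \le \Phi(x')-\Phi(x) \qquad \text{for all}\ x' \in \Omega.
\end{equation}

The operator $\del\Phi+\nu_{\Omega}-T$ is maximal monotone and its domain has nonempty interior.
Hence, by C\'epa's theorem on the multivalued Skorokhod problem \cite{Ce},
one can replace $u\,dt$ in \eqref{eq:traj} with $dw$ for any continuous path $w$ starting from $0$.
The solution is unique, and it depends continuously on the pair of the initial point and $w$,
in the uniform topology.
If $\Omega$ and $\Phi$ are smooth and $w=\sqrt{2\ve}\,W$ for a Brownian motion $W$,
then the solution is the reflecting diffusion with generator $\ve\Delta+(Tx-\nabla\Phi)$.

\section{A convex control system}\label{sc:control}

We first explain the idea.
On a half-line, the diffusion with drift $-1$ and noise $\sqrt{2\ve}$ has equilibrium $\e^{-r/\ve}$.
If the drift is suddenly changed to $-\kappa$, then after time $t$ the exponent $r$ becomes
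$\min\{ r+(\kappa-1)t,\kappa r \}$.
At $r=1$ and $t$ slightly less than $1$, this is almost $\kappa$ although its slope is still $1$.
We realize the change of drift in a time-independent system,
by carrying the half-line rapidly through many directions of a convex cone.

Throughout this section we fix an integer $\kappa \ge 2$ and $\rho \in (0,1/5)$, and put
\[ \tau:=1-\rho, \qquad \alpha:=1/\kappa, \qquad \beta:=1-\alpha. \]
All trajectories are defined on $[-9\kappa,\tau]$.
We take a large integer $m$ and set $\omega:=3m^2$, $k:=m^5$.
The letter $C$ denotes constants depending only on $\kappa$.

\subsection{Construction}

Let $Y$ be the space of real sequences $y=(y_i)_{i \in \Z}$ vanishing for $|i|>\kappa\omega k$,
with the standard inner product $y \cdot y'$ and norm $|y|$.
On $E:=\R \times Y$ we use the inner product
\[ \la (z,y),(z',y') \ra:=\alpha zz'+\beta\, y \cdot y'. \]
Define
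\[ (Ty)_i:=\omega k(y_{i-1}-y_i) \quad (|i| \le \kappa\omega k), \qquad T(z,y):=(0,Ty). \]
The truncated shift has norm at most $1$, thus $\la Tx,x \ra \le 0$.

For $j \in \Z$ consider the \emph{window} $Q_j:=\{j+1,\ldots,j+k\}$,
and for $\psi:\R \to [0,1]$ put
\[ s_j(y):=\frac{1}{k}|y1_{Q_j}|, \qquad
 S_{\psi}(y):=\sum_{j \in \Z} \psi\Big( \frac{j}{k} \Big) s_j(y), \qquad
 G_{\psi}(y):=\frac{1}{k}\sum_{j:\,s_j(y)>0} \psi\Big( \frac{j}{k} \Big)
 \frac{y1_{Q_j}}{|y1_{Q_j}|}. \]
The function $S_{\psi}$ is a seminorm, and $G_{\psi}(y)$ is supported in $\{ i \,|\, y_i \ne 0 \}$.
For such $i$, the partial derivative $\del S_{\psi}/\del y_i$ exists and equals $G_{\psi}(y)_i$.
Along an absolutely continuous curve we have
$\frac{d}{dt}S_{\psi}(y)=G_{\psi}(y) \cdot \dot{y}$ almost everywhere,
since the derivative of $s_j(y)$ vanishes almost everywhere on its zero set.

\begin{lemma}\label{lm:S}
\begin{enumerate}[{\rm (i)}]
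\item For $J \subset \Z$, we have $|y1_J| \le \sum_{j:\,Q_j \cap J \ne \emptyset} s_j(y)$.
In particular, $|y| \le S_1(y)$.
\item $G_{\psi}(y) \cdot y=S_{\psi}(y)$. In particular, $|G_1(y)| \ge 1$ if $y \ne 0$.
\item If $y \ge 0$ and $\psi \le \psi'$, then $0 \le G_{\psi}(y) \le G_{\psi'}(y)$ componentwise.
\item $G_{\psi}(y) \cdot Ty \le \omega k\sum_j \{ \psi((j+1)/k)-\psi(j/k) \} s_j(y)$.
In particular, $G_1(y) \cdot Ty \le 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each index lies in $k$ windows, so (i) is the triangle inequality for
$y1_J=k^{-1}\sum_j y1_{J \cap Q_j}$.
Assertions (ii) and (iii) are immediate.
For (iv), let $y'$ be the truncated shift of $y$.
Then $G_{\psi}(y) \cdot y' \le S_{\psi}(y')$ by the Cauchy--Schwarz inequality,
and $s_j(y') \le s_{j-1}(y)$.
\end{proof}

With $h:=1_{[-2m,\infty)}$, we define
\[ \Omega_0:=\{ (z,y) \,|\, y \ge 0,\ S_1(y) \le z \le \kappa-1 \}, \qquad
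 \Phi(z,y):=z+(\kappa-1)S_h(y). \]
The set $\Omega_0$ is a convex body, and $\|x\| \le z \le \Phi(x)$ for $x=(z,y) \in \Omega_0$.
If $\kappa=2$, then $\diam\Omega_0 \le 1$, because $y \cdot y' \ge 0$ gives
\begin{equation}\label{eq:diam}
\|x-x'\|^2 \le \frac{(z-z')^2+z^2+z'^2}{2}=z^2-zz'+z'^2 \le 1.
\end{equation}
Applying \eqref{eq:sub} with $x'=0$, we find along any trajectory of $(\Omega_0,\Phi,T)$ that
\begin{equation}\label{eq:zero}
\frac{d}{dt}\|x\| \le \|u\|-1 \qquad \text{almost everywhere on}\ \{ x \ne 0 \}.
\end{equation}

We next introduce the moving direction.
Let $\varphi(s):=\sqrt{8m/3}\,\sin^2(\pi ms)$ on $[0,1/m]$ and $\varphi:=0$ elsewhere.
For $t \in [1-\kappa,1]$, put
\[ (e_t)_i:=k^{-1/2}\varphi\Big( \frac{i}{k}-\omega t \Big), \qquad
 v_t:=(1,e_t), \qquad x_*:=v_{\tau}. \]
The mean of $\sin^4$ over $k/m \ge 3$ equally spaced points of a period is $3/8$,
hence $|e_t|=\|v_t\|=1$.
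The support of $e_t$ meets at most $k+k/m$ windows,
and $\varphi'$ is $Cm^{5/2}$-Lipschitz. Therefore
\begin{equation}\label{eq:e}
S_1(e_t) \le 1+\frac{1}{m}, \qquad
 |\dot{e}_t-Te_t| \le \frac{C\omega m^2}{k} \le \frac{C}{m}.
\end{equation}

\subsection{Upper and lower bounds for the cost}

\begin{proposition}[Upper bound]\label{pr:upper}
There is a control of cost $\kappa\tau+\rho$ whose trajectory in $(\Omega_0,\Phi,T)$ satisfies
$\|x(\tau)-x_*\| \le C/\sqrt{m}$ for every initial point.
\end{proposition}

\begin{proof}
Put $a_0:=1+(\kappa-2)\tau \le \kappa-1$.
Let $u:=0$ for $t<-a_0$ and $u:=2v_t$ on $[-a_0,\tau]$.
The cost is $a_0+\tau=\kappa\tau+\rho$, and $x(-a_0)=0$ by \eqref{eq:zero}.

Set $\gamma(t):=1$ for $t<0$ and $\gamma(t):=\kappa$ for $t \ge 0$,
and define $a(t)$ by $a(-a_0)=0$ and $\dot{a}=2-\gamma$.
Then $0 \le a \le a_0$ on $[-a_0,\tau]$ and $a(\tau)=1$.
By \eqref{eq:e}, the curve $\hat{x}:=a \cdot (1,\frac{m}{m+1}e_t)$ lies in $\Omega_0$ and satisfies
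\[ \|\hat{x}-av_t\| \le \frac{C}{m}, \qquad
 \Big\| \frac{d\hat{x}}{dt}-T\hat{x}-(2-\gamma)v_t \Big\| \le \frac{C}{m}. \]
Hence \eqref{eq:traj} and \eqref{eq:sub} give
\begin{align*}
\frac{1}{2}\frac{d}{dt}\|x-\hat{x}\|^2
&\le \la \gamma v_t-\xi,x-\hat{x} \ra+\frac{C}{m} \\
&\le \{ \gamma\la v_t,x \ra-\Phi(x) \}+\{ \Phi(\hat{x})-\gamma a \}+\frac{C}{m}.
\end{align*}

The first bracket is nonpositive.
For $t<0$ this follows from $\|x\| \le \Phi(x)$.
For $t \ge 0$, every window meeting the support of $e_t$ has $j/k>-1$,
so $e_t \cdot y \le S_h(y)$ by Lemma~\ref{lm:S}(i), and thus
$\kappa\la v_t,x \ra=z+(\kappa-1)e_t \cdot y \le \Phi(x)$.

As for the second bracket, we always have $\Phi(\hat{x}) \le \kappa a$.
For $t \le -1/m$, every window meeting the support of $e_t$ has $j/k<-3m+1/m<-2m$,
so that $\Phi(\hat{x})=a$.
Thus the second bracket is nonpositive outside $[-1/m,0]$, and at most $C$ on this interval.
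Integration yields $\|x(\tau)-\hat{x}(\tau)\|^2 \le C/m$.
\end{proof}

The next estimate is the heart of the article.
It shows that moving the endpoint by $\rho$ saves essentially no more than $\rho$.

\begin{proposition}[Lower bound]\label{pr:lower}
Every trajectory of $(\Omega_0,\Phi,T)$ with $\|x(\tau)-x_*\| \le \rho$
has cost at least $\kappa\tau-C/\sqrt{m}$.
\end{proposition}

\begin{proof}
We can assume that the cost is at most $\kappa$.
Write $x=(z,y)$, $\xi=(\xi_z,\xi_y)$ and $G_{\psi}=G_{\psi}(y(t))$.
Relations involving derivatives are understood almost everywhere.

\emph{Step 1: the multiplier.}
The inequalities defining $\Omega_0$ hold strictly at some point,
so $\nu_{\Omega_0}(x)$ is generated by the subgradients of the active constraints.
Thus, when $y \ne 0$, there are $\lambda,\lambda' \ge 0$ such that
\begin{equation}\label{eq:xi}
\xi_z=\kappa-\beta\lambda+\lambda', \qquad
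 (\xi_y)_i=(\kappa G_h+\alpha\lambda G_1)_i \quad \text{if}\ y_i>0.
\end{equation}
Here $\lambda=0$ unless $S_1(y)=z$, and $\lambda'=0$ unless $z=\kappa-1$.
The value of $\lambda$ is determined by $\xi_y \cdot y$ and $y$, hence it is measurable in $t$.
We put $\lambda:=0$ when $y=0$.
Since the derivative of an absolutely continuous function vanishes almost everywhere
on each of its level sets, we obtain
\begin{equation}\label{eq:compl}
\alpha\xi_z\dot{z}+\alpha\beta\lambda\, G_1 \cdot \dot{y}=\dot{z}.
\end{equation}
This holds also on $\{ y=0 \}$,
because there we have either $\xi_z=\kappa$ or $z \in \{0,\kappa-1\}$.

For $0 \le \psi \le h$, put $p:=(\xi_z,\kappa G_{\psi}+\alpha\lambda G_1)$.
By \eqref{eq:xi} and Lemma~\ref{lm:S}(iii), we have $\la p,\xi \ra \ge \|p\|^2$.
We pair \eqref{eq:traj} with $p$, and use \eqref{eq:compl}, $\beta\kappa=\kappa-1$
and $G_1 \cdot Ty \le 0$. This gives
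\begin{equation}\label{eq:basic}
\dot{z}+(\kappa-1)G_{\psi} \cdot (\dot{y}-Ty) \le \la p,u \ra-\|p\|^2 \le \frac{\|u\|^2}{4}.
\end{equation}

\emph{Step 2: consequences for $\psi=0$.}
We have $\int_{-9\kappa}^0 \|u\| \,dt \le 6\kappa$ and $\|x(-9\kappa)\| \le \kappa$,
so \eqref{eq:zero} forces $x$ to vanish at some time in $[-9\kappa,0]$.
As $\dot{z} \le \|u\|^2/4$, it follows that
\begin{equation}\label{eq:past}
\frac{1}{4}\int_{-9\kappa}^{t_0} \|u\|^2 \,dt \ge z(t_0) \qquad \text{for all}\ t_0 \in [0,\tau].
\end{equation}
Furthermore, \eqref{eq:basic} gives $\|p\|^2 \le \|u\|^2-2\dot{z}$,
while $\|p\|^2 \ge \beta\alpha^2\lambda^2$ by Lemma~\ref{lm:S}(ii). Hence
\begin{equation}\label{eq:lambda}
\int_0^{\tau} \lambda \,dt \le C.
\end{equation}

\emph{Step 3: a moving cut-off.}
For $l=1,\ldots,m$, let $r_l(t)$ be the sum of $s_j(y(t))$
over all $j$ with $|j/k-\omega t+2l|<1$.
These index sets are disjoint, so $\sum_l r_l \le S_1(y) \le \kappa$.
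By \eqref{eq:lambda}, we can fix $l$ such that
\begin{equation}\label{eq:edge}
\int_0^{\tau} (\kappa+\lambda)r_l \,dt \le \frac{C}{m}.
\end{equation}
Take once and for all a smooth function $\chi:\R \to [0,1]$
with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$.
For $t \in [0,\tau]$, put
\[ \psi_t(s):=\chi(s-\omega t+2l), \qquad b(t):=S_{\psi_t}(y(t)), \qquad
 G:=G_{\psi_t}, \qquad \ell:=\alpha z+\beta b. \]
Observe that $\psi_t \le h$ and $\ell \le z$.
Every window meeting the support of $e_{\tau}$ has $j/k>\omega\tau-1$, and then $\psi_{\tau}(j/k)=1$.
Thus $b(\tau) \ge e_{\tau} \cdot y(\tau)$ by Lemma~\ref{lm:S}(i), and
\begin{equation}\label{eq:end}
\ell(\tau) \ge \la x_*,x(\tau) \ra \ge 1-\rho=\tau.
\end{equation}
Lemma~\ref{lm:S}(iv) and Taylor's formula show
\begin{equation}\label{eq:bdot}
\dot{b}=G \cdot \dot{y}-\omega\sum_j \psi_t'\Big( \frac{j}{k} \Big) s_j(y)
 \le G \cdot (\dot{y}-Ty)+\frac{C\omega}{k}.
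\end{equation}
Since $\kappa\ell=z+(\kappa-1)b$, we deduce from \eqref{eq:basic} that
\begin{equation}\label{eq:first}
\kappa\dot{\ell} \le \frac{\|u\|^2}{4}+\frac{C}{m} \qquad \text{on}\ [0,\tau].
\end{equation}

We need a second inequality on $\{ b>0 \}$.
The vector $G$ is supported in $J:=\{ i \,|\, i/k>\omega t-2l \}$.
Each window meeting $J$ either has $\psi_t(j/k)=1$ or is counted in $r_l$.
Hence $b=G \cdot y \le |G|(b+r_l)$ by Lemma~\ref{lm:S}(i), which implies
\begin{equation}\label{eq:G}
1-|G|^2 \le \frac{2r_l}{b}.
\end{equation}
Now we pair \eqref{eq:traj} with $p':=(1,G)$.
Using \eqref{eq:xi} and $0 \le G \le G_h \le G_1$, we find
\begin{align*}
\alpha\dot{z}+\beta G \cdot (\dot{y}-Ty)
&\le \frac{\|u\|^2}{4}+\|p'\|^2-\la p',\xi \ra \\
&\le \frac{\|u\|^2}{4}+\alpha+\beta|G|^2
 -\alpha(\kappa-\beta\lambda)-\beta(\kappa+\alpha\lambda)|G|^2 \\
&= \frac{\|u\|^2}{4}-(\kappa-1)+\beta(\kappa-1+\alpha\lambda)(1-|G|^2).
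\end{align*}
Together with \eqref{eq:bdot} and \eqref{eq:G}, this yields
\begin{equation}\label{eq:second}
\dot{\ell}+\kappa-1 \le \frac{\|u\|^2}{4}+\frac{2(\kappa+\lambda)r_l}{b}+\frac{C}{m}
 \qquad \text{on}\ \{ b>0 \}.
\end{equation}

\emph{Step 4: conclusion.}
Suppose first that $b(t_0) \le m^{-1/2}$ for some $t_0 \in [0,\tau]$.
By \eqref{eq:past}, \eqref{eq:first} and \eqref{eq:end}, the cost is at least
\[ z(t_0)+\kappa\ell(\tau)-\kappa\ell(t_0)-\frac{C}{m}
 =\kappa\ell(\tau)-(\kappa-1)b(t_0)-\frac{C}{m} \ge \kappa\tau-\frac{C}{\sqrt{m}}. \]
Otherwise $b>m^{-1/2}$ on $[0,\tau]$.
Then, by \eqref{eq:past}, \eqref{eq:second}, \eqref{eq:edge} and \eqref{eq:end},
the cost is at least
\[ z(0)+\ell(\tau)-\ell(0)+(\kappa-1)\tau-\frac{C}{\sqrt{m}}
 \ge \kappa\tau-\frac{C}{\sqrt{m}}. \qedhere \]
\end{proof}

\subsection{Smoothing}

We denote open balls in $E$ by $B(x,r)$.

\begin{corollary}\label{cr:smooth}
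Put $\delta:=\rho^2$.
For large $m$, there are a smooth convex body $\Omega \subset E$
and a smooth, strongly convex function $V$ on $E$
such that the system $(\Omega,V,T)$ has the following properties.
\begin{enumerate}[{\rm (a)}]
\item Every trajectory with $\|x(\tau)-x_*\| \le \rho-\delta$ has cost at least $\kappa\tau-\delta$.
\item Some control of cost $\kappa\tau+\rho$ gives $x(\tau) \in B(x_*,\delta)$
for every initial point.
\item The control $u=0$ gives $x(\tau) \in B(0,\delta)$ for every initial point.
\item If $\kappa=2$, then $\diam\Omega \le 1+\delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Fix $m$ so that the errors in Propositions~\ref{pr:upper} and \ref{pr:lower}
are less than $\delta/2$.
Given $\eta \in (0,\delta/2)$, choose a smooth convex body with
$\Omega_0 \subset \Omega \subset \Omega_0+B(0,\eta)$.
Mollifying $\Phi$ and adding a small multiple of $\|x\|^2$,
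we obtain $V$ with $|V-\Phi| \le \eta$ on $\Omega$.

Let $x'$ be a trajectory of $(\Omega,V,T)$ of cost at most $\kappa$.
Let $x$ be the trajectory of $(\Omega_0,\Phi,T)$ with the same control,
starting from the nearest point of $\Omega_0$.
In \eqref{eq:traj}, write $\xi=\zeta+\nu$ with $\zeta \in \del\Phi(x)$ and
$\nu \in \nu_{\Omega_0}(x)$, and similarly $\xi'=\nabla V(x')+\nu'$. Then
\[ \la \nabla V(x')-\zeta,x'-x \ra \ge -2\eta, \qquad
 \la \nu'-\nu,x'-x \ra \ge -\eta\|\nu\|. \]
Since $x$ stays in $\Omega_0$, we have $\la \nu,\dot{x} \ra=0$ almost everywhere.
Thus $\|\nu\| \le \|Tx-\zeta+u\| \le C'+\|u\|$,
where $C'$ is independent of $\eta$ and of the trajectory. Consequently,
\[ \frac{1}{2}\frac{d}{dt}\|x'-x\|^2 \le \eta(2+C'+\|u\|), \]
and for small $\eta$ we have $\|x'(\tau)-x(\tau)\|<\delta/2$ for all such pairs.
As $\kappa\tau+\rho \le \kappa$, the claims follow from the two propositions,
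\eqref{eq:zero} and \eqref{eq:diam}.
\end{proof}

\section{HWI inequality}\label{sc:HWI}

By a \emph{density} we mean a function $f \ge 0$
such that $\sqrt{f}$ is Lipschitz and $\int_M f \,d\fm=1$.
Its \emph{entropy} and \emph{Fisher information} are
\[ \Ent_{\fm}(f):=\int_M f\log f \,d\fm, \qquad
 \sI_{\fm}(f):=4\int_M \big|\nabla\sqrt{f}\big|^2 \,d\fm. \]
Jensen's inequality gives
\begin{equation}\label{eq:Jensen}
\Ent_{\fm}(f) \ge -\log\fm(\{ f>0 \}).
\end{equation}
In the reversible case with $\Ric_{\infty} \ge 0$, the HWI inequality (\cite{OV,BGL,Wa2}) reads
\begin{equation}\label{eq:HWI}
\Ent_{\fm}(f) \le W_2(f\fm,\fm)\sqrt{\sI_{\fm}(f)},
\end{equation}
where $W_2$ is the Wasserstein distance.
In particular, $\Ent_{\fm}(f) \le D\sqrt{\sI_{\fm}(f)}$ if $\diam M \le D$.

We first turn the control system into a family of diffusions.

\begin{proposition}\label{pr:example}
Let $\kappa \ge 2$ be an integer and $\rho \in (0,1/5)$.
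On the body $\Omega$ of Corollary~$\ref{cr:smooth}$, consider
$Z_{\ve}(x):=\ve^{-1}(Tx-\nabla V(x))$ and the associated invariant measure $\fm_{\ve}$.
Then $\Ric_{\infty} \ge c/\ve$ for some $c>0$ independent of $\ve$.
Moreover, for every sufficiently small $\ve>0$, there is a density $f$ such that
\[ \fm_{\ve}(\{ f>0 \}) \le \e^{-\kappa(1-2\rho)/\ve}, \qquad
 \sqrt{\sI_{\fm_{\ve}}(f)} \le \frac{1+6\rho}{\ve}, \qquad
 W_2(f\fm_{\ve},\fm_{\ve}) \le 1+2\rho. \]
\end{proposition}

\begin{proof}
The curvature bound follows from $\la Tv,v \ra \le 0$ and the strong convexity of $V$.

Let $X(x,w)$ be the value at time $\tau$ of the solution to the Skorokhod problem
of \S\ref{ssc:flow} on $[-9\kappa,\tau]$, with initial point $x$ and path $w$.
By invariance,
\[ \fm_{\ve}(A)=\int_{\Omega} \mathbb{P}\big( X(x,\sqrt{2\ve}\,W) \in A \big) \,\fm_{\ve}(dx). \]
Recall that $X$ is continuous and $\Omega$ is compact.
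Hence $\{ w \,|\, X(x,w) \in A\ \text{for some}\ x \}$ is closed if $A$ is closed,
and $\{ w \,|\, X(x,w) \in A\ \text{for all}\ x \}$ is open if $A$ is open.
By Schilder's theorem (\cite[Theorem~5.2.3]{DZ}), $\sqrt{2\ve}\,W$ satisfies
the large deviation principle with speed $1/\ve$ and rate $\frac{1}{4}\int \|\dot{w}\|^2 \,dt$.
Therefore, with $B:=B(x_*,\rho-\delta)$, properties (a) and (b) give
\begin{equation}\label{eq:LDP}
\limsup_{\ve \downarrow 0} \ve\log\fm_{\ve}(B) \le -\kappa\tau+\delta, \qquad
 \liminf_{\ve \downarrow 0} \ve\log\fm_{\ve}\big( B(x_*,\delta) \big) \ge -\kappa\tau-\rho.
\end{equation}
In the same way, (c) gives $\fm_{\ve}(B(0,\delta)) \to 1$.

Put $q:=1+5\rho$ and
\[ \phi(x):=\exp\Big( \frac{q}{2\ve}\max\{ \rho-\delta-\|x-x_*\|,0 \} \Big)-1, \qquad
 f:=\frac{\phi^2}{\|\phi\|_{L^2(\fm_{\ve})}^2}. \]
Then $f$ vanishes outside $B$.
The first claim follows from \eqref{eq:LDP}, since $\kappa\tau-\delta>\kappa(1-2\rho)$.
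The third follows from $\|x_*\|=1$ and $\fm_{\ve}(B(0,\delta)) \to 1$.

On $B(x_*,\delta)$ we have $\phi \ge \e^{q(\rho-2\delta)/(2\ve)}-1$,
and $q(\rho-2\delta)>\rho+\delta$ because $\rho<1/5$.
Thus \eqref{eq:LDP} implies $\fm_{\ve}(B)/\|\phi\|_{L^2(\fm_{\ve})}^2 \to 0$.
Since $\|\nabla\phi\|=\frac{q}{2\ve}(\phi+1_B)$ almost everywhere, we conclude that
$\sqrt{\sI_{\fm_{\ve}}(f)} \le (q+o(1))/\ve$.
\end{proof}

\begin{theorem}[Failure of the HWI inequality]\label{th:HWI}
For every $R>0$, there are a smooth Euclidean convex body,
a smooth vector field on it with $\Ric_{\infty} \ge 0$, and a density $f$ such that
\[ \Ent_{\fm}(f)>R\Big\{ W_2(f\fm,\fm)\sqrt{\sI_{\fm}(f)}+W_2^2(f\fm,\fm) \Big\}. \]
\end{theorem}

\begin{proof}
Apply Proposition~\ref{pr:example} with $\rho=1/6$.
The left-hand side is at least $2\kappa/(3\ve)$ by \eqref{eq:Jensen},
and the right-hand side is at most $R\{ 8/(3\ve)+2 \}$.
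It suffices to take $\kappa>4R$ and then $\ve$ small.
\end{proof}

In contrast, the version with the diameter survives.

\begin{theorem}[Entropy--information inequality]\label{th:HDI}
If $\Ric_{\infty} \ge 0$ and $\diam M \le D$, then every density $f$ satisfies
\[ \Ent_{\fm}(f) \le 2D\sqrt{\sI_{\fm}(f)}. \]
The constant $2$ is optimal, even among Euclidean convex bodies.
\end{theorem}

\begin{proof}
By approximation we can assume that $f$ is smooth and positive. Put $f_t:=P_t f$.
By the invariance of $\fm$, \eqref{eq:grad} and the Cauchy--Schwarz inequality,
\[ -\frac{d}{dt}\Ent_{\fm}(f_t)=\sI_{\fm}(f_t) \le \sI_{\fm}(f). \]
Apply \eqref{eq:Har} to $\sqrt{f}$, choosing $y$ with $f_t(y) \le 1$.
This gives $2\log P_t\sqrt{f} \le D^2/(2t)$ on $M$.
On the other hand, Jensen's inequality for the probability measure
$f(y)P_t(x,dy)/f_t(x)$ yields
\[ P_t\sqrt{f} \ge f_t\exp\bigg( {-}\frac{P_t(f\log f)}{2f_t} \bigg). \]
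Hence $2f_t\log f_t-P_t(f\log f) \le f_t D^2/(2t)$. Integrating with respect to $\fm$, we obtain
\[ \Ent_{\fm}(f) \le 2\{ \Ent_{\fm}(f)-\Ent_{\fm}(f_t) \}+\frac{D^2}{2t}
 \le 2t\,\sI_{\fm}(f)+\frac{D^2}{2t}, \]
and the inequality follows by minimizing in $t$.

For the optimality, take $\kappa=2$ in Proposition~\ref{pr:example}.
By \eqref{eq:Jensen} and Corollary~\ref{cr:smooth}(d),
\[ \frac{\Ent_{\fm_{\ve}}(f)}{\diam\Omega \cdot \sqrt{\sI_{\fm_{\ve}}(f)}}
 \ge \frac{2(1-2\rho)}{(1+\rho^2)(1+6\rho)}, \]
and the right-hand side tends to $2$ as $\rho \downarrow 0$.
\end{proof}

\section{Isoperimetric inequality}\label{sc:isop}

We begin with the lower bound.
Deriving isoperimetry from Harnack-type estimates of the semigroup is an idea of Ledoux \cite{Le}.
Here we keep track of the constant and use only the invariance of $\fm$.

\begin{proposition}\label{pr:isop}
For $K \in \R$ and $D \in (0,\infty)$, we have
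\[ \liminf_{\theta \downarrow 0} \frac{\cJ_{K,D}(\theta)}{\theta\log(1/\theta)} \ge \frac{1}{2D}. \]
\end{proposition}

\begin{proof}
Assume $\Ric_{\infty} \ge K$ and $\diam M \le D$.
Let $\fm(A)=\theta$ be small, put $\Lambda:=\log(1/\theta)$,
and choose $t$ with $\sigma_t^2=2D^2/\Lambda$.
Note that $t \to 0$ as $\theta \to 0$.
All terms $o(1)$ below depend only on $K$, $D$ and $\theta$.

Integrating \eqref{eq:Bob} and approximating $1_A$, we have
\[ \int_M \cU(P_t 1_A) \,d\fm \le \sigma_t \sP(A). \]
Integrating \eqref{eq:Har} in $y$, we similarly have
$(P_t 1_A)^2 \le \theta\exp(\e^{-2Kt}\Lambda/2)$, that is, $P_t 1_A \le \theta^{1/4+o(1)}$.
Since $\cU(s)/s$ is nonincreasing, it follows that
$\cU(P_t 1_A) \ge (1-o(1))\sqrt{\Lambda/2}\,P_t 1_A$. Therefore
\[ \sP(A) \ge \big( 1-o(1) \big) \frac{\theta\sqrt{\Lambda/2}}{\sigma_t}
 =\big( 1-o(1) \big) \frac{\theta\Lambda}{2D}. \qedhere \]
\end{proof}

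Proposition~\ref{pr:example} provides sets of small perimeter, but does not prescribe their measure.
The next lemma removes this defect.
Its reversible counterpart is well known, see \cite{Mi1}.

\begin{lemma}\label{lm:mono}
Let $M$ be a smooth Euclidean convex body, and assume $\Ric_{\infty} \ge K>0$.
Then, for $\theta \in (0,1/2]$,
\[ \frac{\cI_{\fm}(\theta)}{\theta}
 =\inf\bigg\{ \frac{\sP(A)}{\fm(A)} \,\bigg|\, 0<\fm(A) \le \theta \bigg\}. \]
\end{lemma}

\begin{proof}
Denote the right-hand side by $H$.
As the density of $\fm$ is smooth and positive, the relative isoperimetric inequality
$\sP(A) \ge c\,\fm(A)^{1-1/n}$ holds for $\fm(A) \le 1/2$, with some $c>0$.
Together with the compactness theorem for sets of finite perimeter,
this shows that $H>0$ and that $H$ is attained by some set $A$.
We shall prove $\fm(A)=\theta$.

Let $F$ be the support of $\fm|_A$. For $x \in F$, put $\mu(r):=\fm(A \cap B(x,r))>0$.
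For almost every $r$ we have
\[ \sP\big( A \cap B(x,r) \big)+\sP\big( A \setminus B(x,r) \big) \le \sP(A)+2\mu'(r), \]
and the second term is at least $H\{ \fm(A)-\mu(r) \}$.
Thus $c\mu^{1-1/n} \le H\mu+2\mu'$, which gives $\liminf_{r \downarrow 0} r^{-n}\mu(r)>0$.
By Lebesgue's density theorem, we conclude that $\fm(F)=\fm(A)$.

Suppose $\fm(A)<\theta$.
Then, for some $r>0$, the $r$-neighborhood $F^r$ of $F$ has measure at most $\theta$.
By It\^o's formula and the convexity of $M$, the reflecting diffusion $X_t$ started at $x$
satisfies $\mathbb{E}|X_t-x|^4=O(t^2)$ uniformly in $x$.
Hence $P_t 1_A \le c't^2$ outside $F^r$, for some constant $c'$.
The sets $\{ P_t 1_A>s \}$ with $s \ge c't^2$ therefore have measure at most $\theta$,
and the coarea formula and \eqref{eq:grad} yield
\[ H\{ \fm(A)-c't^2 \} \le \int_M |\nabla P_t 1_A| \,d\fm
 \le \e^{-Kt}\sP(A)=\e^{-Kt}H\fm(A). \]
Since $K>0$, this is impossible for small $t>0$.
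\end{proof}

\begin{theorem}[Sharp isoperimetric inequality]\label{th:isop}
For all $K \in \R$ and $D \in (0,\infty)$, we have
\[ \lim_{\theta \downarrow 0} \frac{\cJ_{K,D}(\theta)}{\theta\log(1/\theta)}=\frac{1}{2D},
 \qquad
 \lim_{\theta \downarrow 0} \frac{\cJ_{K,D}(\theta)}{\cI_{K,\infty,D}(\theta)}=\frac{1}{2}. \]
The same holds if the infimum defining $\cJ_{K,D}$ is restricted to smooth Euclidean convex bodies.
\end{theorem}

\begin{proof}
In view of Proposition~\ref{pr:isop} and \eqref{eq:Mil},
only the upper bound in the first limit remains.
Take $\kappa=2$ and $\rho \in (0,1/5)$.
Given small $\theta$, define $\ve$ by $\theta=\e^{-2(1-2\rho)/\ve}$,
and let $f$ be as in Proposition~\ref{pr:example}.
By the Cauchy--Schwarz inequality,
\[ \int_{\Omega} \|\nabla f\| \,d\fm_{\ve} \le \sqrt{\sI_{\fm_{\ve}}(f)}
 \le \frac{1+6\rho}{\ve}\int_{\Omega} f \,d\fm_{\ve}. \]
By the coarea formula, some set $A=\{ f>s \}$ with $s>0$ satisfies
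$0<\fm_{\ve}(A) \le \theta$ and $\sP(A) \le (1+6\rho)\ve^{-1}\fm_{\ve}(A)$.
Then Lemma~\ref{lm:mono} gives
\[ \cI_{\fm_{\ve}}(\theta) \le \frac{1+6\rho}{\ve}\,\theta
 =\frac{1+6\rho}{2(1-2\rho)}\,\theta\log\frac{1}{\theta}. \]

Now multiply distances by $R:=D/(1+\rho^2)$ and the operator $L$ by $R^{-2}$.
The invariant measure is unchanged, the diameter is at most $D$, and perimeters are divided by $R$.
The curvature bound becomes $c/(R^2\ve)$, which exceeds $K$ for small $\theta$. Hence
\[ \limsup_{\theta \downarrow 0} \frac{\cJ_{K,D}(\theta)}{\theta\log(1/\theta)}
 \le \frac{(1+\rho^2)(1+6\rho)}{2(1-2\rho)D}, \]
and we let $\rho \downarrow 0$.
\end{proof}

Milman's inequality fails also for finite $N$.

\begin{corollary}[Finite effective dimension]\label{cr:N}
Let $K \in \R$, $D \in (0,\infty)$ and $c>1/2$.
There are a smooth Euclidean convex body of diameter at most $D$,
a smooth vector field on it and $\theta \in (0,1)$ such that,
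for all sufficiently large $N<\infty$,
\[ \Ric_N \ge K, \qquad \cI_{\fm}(\theta)<c\,\cI_{K,N,D}(\theta). \]
\end{corollary}

\begin{proof}
Theorem~\ref{th:isop} for $K+1$ and \eqref{eq:Mil} provide an example with
$\Ric_{\infty} \ge K+1$ and $\cI_{\fm}(\theta)<c\,\cI_{K,\infty,D}(\theta)$.
We have $\Ric_N \ge K$ as soon as $N>n+\max|Z|^2$, and $\cI_{K,\infty,D} \le \cI_{K,N,D}$.
\end{proof}

\begin{remark}
The proof of the Gaussian isoperimetric inequality in \cite{BL}
uses only the curvature bound and the ergodicity of the semigroup.
Theorems~\ref{th:HWI} and \ref{th:isop} show that neither \eqref{eq:HWI}
nor Milman's inequality with finite $D$ admits a proof of this kind.
Reversibility has to enter at some point.
\end{remark}

\section{Further problems}\label{sc:prob}

\begin{enumerate}[(A)]
\item
Theorem~\ref{th:isop} determines $\cJ_{K,D}(\theta)$ only asymptotically.
We have not identified its value for a fixed small $\theta$,
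nor the next term of the expansion.

\item
The dimension of our examples tends to infinity as $\rho \downarrow 0$ or $\kappa \to \infty$.
It would be interesting to know the optimal constants in a fixed dimension,
and whether \eqref{eq:HWI} holds up to a factor depending only on $n$.

\item
Our examples have a boundary, and the reflection takes part in the construction.
We expect the same sharp constants on closed manifolds, but do not prove this here.
\end{enumerate}

\end{document}
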